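# Exact Bayesian inference in nearly linear time for generalized Markov modulated Poisson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a generalized Markov modulated Poisson process, the intensity follows a curve that is restarted at the jumps of a hidden chain. Because the intensity depends on the last jump time, direct recursions have quadratic cost, and exact inference has relied on MCMC with no bound on its running time. We show that, for analytic functional forms and every data set, the likelihood can be computed to high relative accuracy in nearly linear time. After this computation, independent trajectories with exactly the posterior law can be drawn at polylogarithmic cost per jump. No mixing or conjugacy is assumed, and continuous priors on starting values and semi-Markov sojourns are allowed. We also give an exact sampler for the joint posterior of the trajectory and the parameters. On long records from an identifiable model, its cost is nearly linear at almost every true parameter. Under the exponential time hypothesis, this last bound cannot hold for all models and data sets.

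## 1 Introduction

A Cox process is a Poisson process whose intensity function (IF) is random. In a Markov modulated Poisson process (MMPP), the IF is constant between the jumps of a finite Markov chain. Gonçalves, Dutra and Silva (2020) introduced the generalized MMPP (GMMPP), in which each jump starts a curve of a prescribed functional form. They sought inference with no discretization error and with a cost governed by the number of jumps rather than the number $n$ of events. Their MCMC algorithm meets the first requirement. The evidence for the second is empirical, and their running time for a fixed effective sample size grows from 2.3 to 18 minutes as $n$ goes from 10,000 to 30,000.

For an ordinary MMPP with known parameters, Fearnhead and Sherlock (2006) draw exact posterior trajectories in linear time. Their method needs a finite hidden state, whereas the hidden state of a GMMPP includes the last jump time. Recursions over this time are standard in changepoint and semi-Markov models (Fearnhead, 2006; Rao and Teh, 2012; Engelmann and Koeppl, 2022). Evaluated directly, they are quadratic in the number of candidate times. Pruning or merging candidates lowers the cost but changes the target (Fearnhead and Liu, 2007; Yang, Fearnhead and Grose, 2026). The uniformization sampler of Rao and Teh (2013) and some of its variants are geometrically ergodic (Miasojedow and Niemiro, 2017; Zhang and Rao, 2021), but these results give no useful dependence on $n$.

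This paper shows that both requirements can be met, with independent draws. For known parameters and any data set, one nearly linear computation gives the likelihood and allows exact sampling at polylogarithmic cost per jump (Theorem 1). For unknown parameters, the initial cost is multiplied by a covering number of the posterior surface (Theorem 2). That number is polylogarithmic on long records from an identifiable model (Theorem 3), and some such factor is unavoidable in general (Theorem 4). To our knowledge, no subquadratic guarantee was previously available for exact inference in GMMPPs.

The construction rests on one observation. Over a period containing $m$ events and of length $O(m)$, the continuum of curves that the IF might follow splits into about $m$ groups, within each of which the likelihood is nearly a polynomial of low degree. Pairing long periods with narrow groups is the principle of the butterfly algorithm for oscillatory integrals (Michielssen and Boag, 1996; Candès, Demanet and Ying, 2009). We combine it with a recursive division of time, as used for Volterra equations by Hairer, Lubich and Schlichte (1985), and with the recombination of measures of Litterer and Lyons (2012). In our setting all errors can be made relative, even though the weights span exponentially many orders of magnitude. A final rejection step then removes them.

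Section 2 defines the model, Section 3 presents the samplers and Section 4 studies their cost. The proofs are collected in Appendix A.

## 2 Generalized Markov modulated Poisson processes

We observe events $y=(t_1,\dots,t_n)$ with $0<t_1<\dots<t_n<S$, where $S\ge3$. There are $K$ functional forms. Form $k$ is a family of curves $t\mapsto g_k(t,x)$ indexed by a *label* $x\in[0,S]$. While the hidden state is $(k,x)$, the IF equals $g_k(t,x)$, and a jump to form $l$ occurs at rate $q_{kl}h_k(t,x)$. Self-jumps and zero rates are allowed. We write $\theta_k=\sum_lq_{kl}$.

The initial form has law $\pi_0$. When form $k$ is entered at time $s\ge0$, its label is drawn from $\nu_k(s,dx)$. Each form is of one of two kinds:

- in a *timed* form, $\nu_k(s,\cdot)=\delta_s$, so the label is the last jump time;
- in a *free* form, $\nu_k(s,\cdot)$ has a positive density $\nu_k(s,x)$.

Markov switching corresponds to $h_k\equiv1$. The unit of time is chosen so that $g_k,h_k,q_{kl}\le1$, and the size of the problem is
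$$N=n+S.$$
Thus $N$ is of order $n$ when the largest intensity is comparable to the observed event rate.

Call $(t,x)\in[0,S]^2$ *admissible* for form $k$ if the form is free or if $x\le t+1$.

**Assumption A.** There are a constant $\kappa\ge1$ and at most $\kappa$ numbers $\alpha_1=0,\alpha_2,\dots$ with the following property. Put
$$r(t,x)=1+\min\{x,\ \min_i|t-x-\alpha_i|\}.$$
At every admissible $(t,x)$ we have $g_k\ge S^{-\kappa}$ and $h_k>0$. Moreover, for $f=g_k$, $f=h_k$ and, in a free form, $f=\nu_k$, the function $\log f$ extends holomorphically to
$$|z-t|<1/\kappa,\qquad |w-x|<r(t,x)/\kappa,$$
and there $|\log f(z,w)-\log f(t,x)|\le1$.

The following examples satisfy Assumption A with $\kappa$ independent of $S$, for large $S$.

1. Timed forms $G((t-x)/S)$, with $G$ positive and analytic near $[0,1]$. These include lines, exponentials and normal distribution functions in the regime where a single visit contains order $n$ events. A discrete prior on the starting value is obtained by using one form for each value.
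2. Timed forms on a fixed time scale, such as $b+Re^{-\beta(t-x)}$ with $b,R,\beta>0$.
3. A line of slope $-\beta$, with $\beta$ of order $1/S$, that reaches zero at age $\alpha_2$ and has its corner rounded. This is $\frac\beta2(u+\sqrt{u^2+1})$ with $u=\alpha_2-(t-x)$.
4. The free constant form $(1+x)/(1+S)$, with a truncated Gamma prior on its level.
5. Free lines $b+(b'x+\beta t)/S$ that stay away from zero, with $\nu(s,x)$ proportional to a positive analytic function of the starting value $g(s,x)$. The sampler of Gonçalves, Dutra and Silva (2020) requires a discrete prior in this case.

The weight of staying in state $(k,x)$ during $(s,t]$ is
$$\Lambda_k(s,t;x)=\Lambda_k^\circ(s,t;x)\prod_{s<t_i\le t}g_k(t_i,x),\qquad \Lambda_k^\circ(s,t;x)=\exp\Big\{-\int_s^t(g_k+\theta_kh_k)(u,x)\,du\Big\}.$$
A trajectory $\omega$ has jump times $0=T_0<T_1<\dots<T_J<T_{J+1}=S$ and states $(k_i,x_i)$. Its posterior law is $M/Z$, where
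$$M(d\omega)=\pi_0(k_0)\prod_{i=0}^{J}\nu_{k_i}(T_i,dx_i)\Lambda_{k_i}(T_i,T_{i+1};x_i)\prod_{i=1}^{J}q_{k_{i-1}k_i}h_{k_{i-1}}(T_i,x_{i-1})\,dT_i, \tag{1}$$
and the likelihood $Z$ is the total mass of $M$.

Cost is the number of operations on real numbers. Arithmetic, comparisons, elementary functions and uniform draws have unit cost. So do evaluations of the model functions and of the time integrals of $g_k$ and $h_k$. Constants $c,C>0$ depend only on $K$, $\kappa$ and the number of unknown parameters. The notation $\tilde O$ hides a factor $C\log^CN$, or $C\log^C(N/\varepsilon)$ when an accuracy $\varepsilon$ is specified.

Under the prior, $J$ is dominated by a Poisson variable with mean $KS$. The likelihood of each trajectory lies in $[S^{-\kappa n}e^{-S},1]$. Hence, for every data set,
$$E[e^J\mid y]\le e^{CN\log N}. \tag{2}$$
In particular, $E[J^2\mid y]\le CN^3$.

## 3 Bayesian inference

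### 3.1 Inference with known parameters

**Theorem 1.** *Let Assumption A hold. For every data set and every $\varepsilon\in(0,1)$, there is a deterministic computation of cost $\tilde O(N)$ after which:*

*i. a number $\hat Z$ with $|\log(\hat Z/Z)|\le\varepsilon$ is available;*

*ii. independent trajectories with law exactly $M/Z$ can be drawn, each at expected cost $\tilde O(1+E[J\mid y])$.*

*Proof.* See Appendix A.

Up to logarithms, a draw costs no more than writing down its output. We now describe the algorithm.

#### Partitioning times and labels

Put $\eta=1/(100\kappa K)$. Cut $[0,S]$ at the events and at the multiples of $\eta$. This gives $O(N)$ *steps* $(\tau_{j-1},\tau_j]$. Arrange them as the leaves of a balanced binary tree. Each node is a *block* $B=(\sigma_B,\tau_B]$, made of $\#B$ consecutive steps.

Let $r_j(x)$ be the largest power of two not exceeding $r(\tau_j,x)$. An interval $I$ of labels is *$B$-small* if
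$$\sum_{j\in B}\int_I\frac{dx}{r_j(x)}\le\eta. \tag{3}$$
Smallness passes to subintervals and to sub-blocks. Starting from $[0,S)$, bisect every interval that is not $B$-small, and call the resulting tree $\mathcal T_B$. Its leaves are the maximal $B$-small dyadic intervals.

For an interval $I$, let $D(I)$ be the closed complex disc with the same midpoint and radius $2|I|$. For a product of intervals, take the product of the discs. A function $f\ge0$ on $I$ is *tame* if it extends holomorphically to a neighbourhood of $D(I)$ and
$$\max_{D(I)}|f|\le H_0\inf_If$$
for an absolute constant $H_0$. Restriction to a subinterval and nonnegative mixing preserve $H_0$, while products multiply the constants. Every tame function below is a mixture of products of a bounded number of the factors in the next proposition. One constant therefore serves for all of them.

**Proposition 1.**

*i. The tree $\mathcal T_B$ has depth $O(\log N)$ and $O(\#B\log^2N)$ nodes. All these trees can be built at total cost $\tilde O(N)$.*

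*ii. Let $I$ be $B$-small and let $\sigma_B\le s\le t\le\tau_B$. If form $k$ is timed, suppose that $I$ meets $[0,s]$. Then $\Lambda_k(s,t;\cdot)$, $g_k(t,\cdot)$ and $h_k(t,\cdot)$ are tame on $I$, as is $\nu_k(s,\cdot)$ in a free form.*

*iii. If $B$ is a step and $I$ is $B$-small, then $\Lambda_k^\circ(s,t;x)$, $g_k(t,x)$, $h_k(t,x)$ and the density $\nu_k(s,x)$ are jointly tame on $B\times B\times I$. For a timed form we require $I\subset[0,\tau_B]$.*

*Proof.* See Appendix A.

#### Sampling the previous visit

Put $\gamma=\varepsilon/(C_0N^3)$, with $C_0$ a large constant. For a nonnegative row vector $a(t)=(a_1(t),\dots,a_K(t))$, define
$$m_k^a(t;ds,dx)=\big[\pi_0(k)\delta_0(ds)+1_{\{0<s<t\}}a_k(s)\,ds\big]\,\nu_k(s,dx)\,\Lambda_k(s,t;x),$$
$$(\mathcal Aa)_l(t)=e^\gamma\sum_kq_{kl}\int h_k(t,x)\,m_k^a(t;ds,dx).$$
Without the factor $e^\gamma$, the equation $a=\mathcal Aa$ is the forward equation for the unnormalized rate of entry into each form. The factor slightly favours additional jumps. This will give a rejection envelope that is valid however large $J$ is.

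We write $e^{\pm\gamma}$ for a variable factor lying in $[e^{-\gamma},e^\gamma]$.

**Proposition 2.** *At cost $\tilde O(N)$ one can construct a nonnegative piecewise polynomial $a$, a number $\hat Z$, and samplers of triples $(k,s,x)$ whose laws $P_S$ and $P_{l,t}$ satisfy*
$$\hat Z\,P_S(k,ds,dx)=e^{\pm\gamma}\,m_k^a(S;ds,dx), \tag{4}$$
$$a_l(t)\,P_{l,t}(k,ds,dx)=e^{\pm\gamma}\,e^\gamma q_{kl}h_k(t,x)\,m_k^a(t;ds,dx) \tag{5}$$
*for every $l$ and every $t$ interior to a step. Each sampler has expected cost $\tilde O(1)$ and also returns the density of its output.*

*Proof.* See Appendix A.

#### Sampling the trajectory

Draw the last visit from $P_S$. While the visit just drawn has form $l$ and starts at a time $t>0$, draw its predecessor from $P_{l,t}$. Let $P$ be the law of the resulting trajectory. Accept the trajectory with probability
$$\frac{e^{-\gamma}}{\hat Z}\,\frac{dM}{dP}(\omega), \tag{6}$$
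and otherwise start again. We shall see that (6) lies in $[e^{-2\gamma(J+1)},1]$. It therefore has to be evaluated only when the uniform variable used in the decision exceeds $e^{-2\gamma(J+1)}$. This is the squeeze principle (Devroye, 1986).

### 3.2 Inference with unknown parameters

**Assumption B.** The parameter $\psi$ lies in a compact box $\Psi\subset\mathbb R^d$ with sides between $1/\kappa$ and $\kappa\log S$. Its coordinates are divided into rate coordinates and shape coordinates.

- Each $q_{kl}$ is either known or a known multiple of $e^{\psi_i}$ for a rate coordinate $i$.
- The $g_k$ depend on the shape coordinates, while $\pi_0$, $h_k$ and $\nu_k$ are known.
- Assumption A holds on $\Psi$ with fixed $\alpha_i$, and with the polydiscs extended by discs of radius $1/\kappa$ in the shape coordinates.
- The prior density $\varpi$ satisfies $|\partial_i\log\varpi|\le\kappa N$ and $|\partial_i^2\log\varpi|\le\kappa N$.

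Let $e^{F(\psi,\omega)}$ be the density of $\varpi(\psi)M_\psi(d\omega)$ given by (1), and put $\ell(\psi)=\log\{\varpi(\psi)Z(\psi)\}$. Cauchy's estimates in the shape coordinates and direct differentiation in the rate coordinates give
$$|\partial_iF|\le C(N+J),\qquad \partial_i^2F\ge-\Gamma_i, \tag{7}$$
with $\Gamma_i=CN$. Any smaller known values $\Gamma_i\ge1$ for which (7) holds may be used instead. For the norm $\|\psi\|=\max_i\sqrt{\Gamma_i}\,|\psi_i|$, define
$$\mathcal N=\sup_{\rho\ge1}\ \big(\text{least number of balls of radius }\rho\text{ covering }\{\ell\ge\max\ell-\rho^2\}\big).$$

**Theorem 2.** *Let Assumption B hold. For every data set, after a deterministic computation of cost $\tilde O(N\mathcal N)$, independent pairs $(\psi,\omega)$ with exactly the joint posterior law can be drawn, each at expected cost $\tilde O(1+E[J\mid y])$. The algorithm does not need to know $\mathcal N$.*

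*Proof.* See Appendix A.

The number $\mathcal N$ is bounded when $\ell$ falls quadratically, in this norm, away from a bounded number of modes. It is always $\tilde O(\prod_i\sqrt{\Gamma_i})$. For example, suppose that only the rates are unknown, that they are $O(1/S)$, and that $\log\varpi$ has bounded second derivatives. Then we may take $\Gamma_i=O(1)$, and the cost is $\tilde O(N)$ for every data set.

#### Sampling $\psi$

By (7), the values of $\ell$ at the vertices of a cell bound it on the whole cell. A branch-and-bound search can therefore locate all the modes and certify that the rest of $\Psi$ has little mass. Since (7) holds for each trajectory separately, a trajectory drawn at a grid point can then be moved to a nearby parameter value by rejection.

Curvature bounds of this kind are used in global optimization (Androulakis, Maranas and Floudas, 1995), and $\mathcal N$ is a version of the near-optimality covering numbers of Munos (2011). Related adaptive envelopes appear in Görür and Teh (2011) and in Maddison, Tarlow and Minka (2014).

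## 4 The computational cost

### 4.1 The cost as a function of the length of the record

Consider a model and a prior that do not change with $S$ and that satisfy Assumption B with one value of $\kappa$ for all large $S$. Suppose that $h_k\equiv1$ and that $(q_{kl})$ is irreducible with positive row sums. Suppose also that each form either depends only on the age $t-x$, or is constant in time with $x/S$ drawn from a fixed distribution. We call such a model *homogeneous*, and we take $\Gamma_i=CN$.

**Theorem 3.** *In a homogeneous model, suppose that each stationary law of the point process arises from at most countably many values of $\psi$. Then for Lebesgue almost every true value $\psi^*$ there is a constant $C^*$ such that $\mathcal N\le C^*\log^{d/2}S$ with probability tending to one as $S\to\infty$. On this event, the first exact draw from the joint posterior has total expected cost $\tilde O(N)$.*

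*Proof.* See Appendix A.

Label switching is allowed. No initial estimate or condition on the Fisher information is needed.

### 4.2 The cost as a function of the number of parameters

**Theorem 4.** *Given a graph on $\{1,\dots,m\}$ and $2\le d\le m$, one can construct in polynomial time a model and a data set with the following properties. There are $K=2$ forms and $d$ parameters, $N\le2m^{11}$, and Assumption B holds with an absolute $\kappa$. If the graph has a clique of size $d$, then the integer vector nearest to $m\psi$ lists such a clique with posterior probability tending to one as $m\to\infty$.*

*Proof.* See Appendix A.

Under the exponential time hypothesis, cliques of size $d$ cannot be found in time $f(d)m^{o(d)}$ for any computable $f$ (Chen et al., 2006). The forms in the construction can be evaluated in polynomial time. So, under the randomized version of the hypothesis, even approximate sampling under Assumption B is impossible in $f(d)N^{o(d)}$ bit operations. For comparison, the worst case of Theorem 2 is $\tilde O(N^{1+d/2})$ real operations.

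### 4.3 Comparison to uniformization

**Proposition 3.** *For each large $n$ there are a two-state MMPP with known parameters and a data set of $n$ events, with $N=3n$, for which the following holds. Take the uniformization rate to be twice the jump rate, and start from a constant trajectory. Then the samplers of Rao and Teh (2013) and of Gonçalves, Dutra and Silva (2020) need at least $cn/\log n$ trajectory updates to come within total variation distance $1/2$ of the posterior.*

*Proof.* See Appendix A.

An implementation that evaluates the IF at all events in each update therefore has nearly quadratic cost on these data.

## 5 Conclusions

Dependence on the last jump time does not force either quadratic cost or approximate inference. With known parameters, exact inference for analytic GMMPPs takes nearly linear time on every data set. With unknown parameters, the same holds on typical long records from identifiable models, but not in the worst case.

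The results are bounds on operation counts. The logarithmic factors have not been optimized and the algorithms have not been implemented. The forms must be positive and analytic, and the parameter set must be compact. Models in which the new label depends on the old one are not covered. This excludes the continuous epidemic curve of Gonçalves, Dutra and Silva (2020).

## Appendix A - Proofs

### Proof of Proposition 1

**Part i.** The function $r(\tau_j,\cdot)$ is one plus the distance to a set of at most $\kappa+1$ points. Hence $r_j$ has $O(\log S)$ constant pieces and $\int_0^S dx/r_j=O(\log S)$. Dyadic intervals of a given length are disjoint, so only $O(\#B\log S)$ of them violate (3). Intervals of length at most $\eta/\#B$ satisfy (3). This bounds the depth and the size.

The sum $\sum_{j\in B}1/r_j$ and its integral are tabulated by sorting the breakpoints. Condition (3) is then tested by binary search. Finally, $\sum_B\#B=O(N\log N)$.

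**Part ii.** For a timed form we first check admissibility. A step $j\in B$ whose closure contains $s$ has $r_j\le2$ on $[s,s+1]$, because $\alpha_1=0$. By (3), $I$ cannot cover this interval. Hence $I\subset[0,s+1]$.

Let $x_I$ be the midpoint of $I$, and put $y_j=\int_Idx/r_j$. Since $r$ is 1-Lipschitz in each variable,
$$y_j\ge\frac{|I|}{r(\tau_j,x_I)+|I|/2}.$$
It follows that $|I|\le2y_jr(\tau_j,x_I)\le4y_jr(u,x_I)$ for $u$ in the closure of step $j$. For each $f$ in Assumption A and each $w\in D(I)$, Schwarz's lemma now gives
$$|\log f(u,w)-\log f(u,x_I)|\le8\kappa y_j.$$
As $g_k,h_k\le1$, these two functions themselves change by at most $16\kappa y_j$. Each step has at most one event and has length at most $\eta$. Therefore
$$|\log\Lambda_k(s,t;w)-\log\Lambda_k(s,t;x_I)|\le\sum_{j\in B}\{8\kappa+16\kappa(1+K)\eta\}y_j\le1.$$
All the functions are thus tame with constant $e^2$.

**Part iii.** By the same estimates, $D(B)\times D(I)$ lies in the polydisc of Assumption A centred at the two midpoints. This handles $g_k$, $h_k$ and $\nu_k$. The exponent in $\Lambda_k^\circ$ is holomorphic on $D(B)^2\times D(I)$ and has modulus at most $4\eta e(1+K)\le1$. ∎

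### Proof of Proposition 2

**Step 0: approximations.** Put $p=\lceil C_1\log^2(N/\gamma)\rceil$, with $C_1$ large. Interpolants have degree $p$ in each variable and use Chebyshev nodes.

The Taylor polynomial of degree $p$ approximates $f$ on $I$ within $4^{-p}\max_{D(I)}|f|/3$, and the Lebesgue constant is $O(\log p)$. So, in any fixed number of variables, nodal errors of size $\delta$ give an interpolation error of at most $p^C(\delta+4^{-p}\max_{D(I)}|f|)$. For a tame function, relative nodal errors $\delta$ give a relative error of at most $p^C(\delta+4^{-p})$.

A *summary* of a positive measure $\mu$ on $I$, with error $\delta\le1$, is a positive measure $\hat\mu$ with $\tilde O(1)$ atoms such that
$$|\hat\mu(f)-\mu(f)|\le\delta\,\mu(I)\max_{D(I)}|f|$$
for all $f$ holomorphic near $D(I)$. A summary integrates tame functions with relative error at most $H_0\delta$. We use four operations, each of cost $\tilde O(1)$.

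- **Addition.** A sum of summaries on subintervals of $I$, each with error $\delta$, summarizes the sum on $I$ with error $\delta$.
- **Multiplication.** Let $f$ be tame and known with relative error $\delta$. Multiplying the weights by its values summarizes $f\mu$ with error $3H_0\delta$.
- **Reduction.** By Carathéodory's theorem, carried out by Gaussian elimination, we can reweight at most $p+1$ of the atoms so as to preserve the moments of order $0,\dots,p$. By the Taylor bound, this adds at most $2\cdot4^{-p}$ to the error. We reduce after every addition.
- **Discretization.** Let $Q\ge0$ be a polynomial of degree $\tilde O(1)$. Fejér's quadrature rule on $\deg Q+p+1$ Chebyshev nodes has positive weights and is exact up to degree $\deg Q+p$. It thus summarizes $Q(x)\,dx$ with error $4^{-p}$.

Every operation turns an input error $\delta$ into at most $p^C(\delta+N^C4^{-p})$. Each quantity below is obtained by a recursion of depth $O(\log N)$. For $C_1$ large, its error is therefore at most $2^{-p/2}$, which we call *negligible*. Errors are always measured against the exact quantities defined by the part of $a$ already constructed. They consequently do not accumulate from one step to the next.

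Steps 1 to 3 are carried out for each form, and we drop the index $k$ in them. The atoms of summaries always lie in the support of the measure summarized, so all evaluations are admissible.

**Step 1: evaluating $\Lambda$.** Write $\Lambda_B=\Lambda(\sigma_B,\tau_B;\cdot)$. For each leaf $I$ of $\mathcal T_B$, store an interpolant of $\log\Lambda_B$ on $I$. For a timed form, do this only if $I$ meets $[0,\sigma_B]$. The function has modulus $O(N\log N)$ on $D(I)$.

If $B$ is a step, compute the nodal values directly. Otherwise $I$ lies in a leaf of each child's tree, and we add the two children's interpolants.

Any interval $(s,t]$ consists of $O(\log N)$ blocks and at most two parts of steps. We can thus evaluate $\Lambda(s,t;x)$ with negligible relative error at cost $\tilde O(1)$, where $x\le s$ if the form is timed.

We now traverse the blocks depth first, from left to right. Step 3 is performed on entering a block, Step 4 at each leaf, and Step 2 on leaving a block.

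**Step 2: visits that start in a block.** For a block $L$ on which $a$ is known, put
$$U_L(dx)=\int_{s\in L}a(s)\,\nu(s,dx)\,\Lambda(s,\tau_L;x)\,ds.$$
We arrange that $U_L$ can be summarized on any $L$-small dyadic interval $I$ at cost $\tilde O(1)$. If $L$ has children $L_1$ and $L_2$, in this order, then
$$U_L=\Lambda_{L_2}U_{L_1}+U_{L_2}. \tag{8}$$

For a free form, the density of $U_L$ is a mixture of tame functions on each leaf of $\mathcal T_L$, so it is tame there. Store its interpolant on each leaf. If $L$ is a step, a nodal value is the integral in $s$ of the polynomial $a$ times a tame function. Otherwise the nodal values come from (8). Discretization and multiplication then give a summary on $I$.

For a timed form, $U_L$ has density $a(x)\Lambda(x,\tau_L;x)$ on $L$. Every step, viewed as an interval of labels, is small for itself. By Proposition 1, the density is therefore a polynomial times a tame function on any $L$-small part of a step, and it can be summarized there directly.

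Also store a summary of $U_L$ on the interval $L$ whenever this interval is $L$-small. Its children then have the same property, so (8) supplies the summary.

Now $I\cap L$ consists of at most two parts of steps and $O(\log N)$ blocks $L'$. Each such $L'$ is $L$-small, so a summary of $U_{L'}$ has been stored. Multiply it by the tame function $\Lambda(\tau_{L'},\tau_L;\cdot)$ and add all the pieces.

**Step 3: visits in progress when a block begins.** Let $W_B$ be the $x$-marginal of $m^a(\sigma_B;\cdot)$. Let $B^+$ be the parent of $B$, with $B^+=B$ at the root. At the root, $W_B=\pi_0(k)\nu(0,\cdot)$. For a left child, $W_B=W_{B^+}$. For a right child with left sibling $L$,
$$W_B=\Lambda_LW_{B^+}+U_L. \tag{9}$$
Store a summary of $W_B$ on every $B$-small interval $I\in\mathcal T_{B^+}$. At the root the measure is an atom or has a tame density, so this is immediate. Elsewhere there are two cases.

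- If $I$ is a leaf of $\mathcal T_{B^+}$, then a summary of $W_{B^+}$ on $I$ is already stored. Copy it, or apply (9) and Step 2.
- Otherwise both halves of $I$ are $B$-small members of $\mathcal T_{B^+}$. Add their summaries.

Each dependence either moves to the parent block or halves $I$. The recursion therefore has depth $O(\log N)$. By Proposition 1, Steps 1 to 3 cost $\tilde O(N)$ in total.

**Step 4: constructing $a$ on a step.** Let $\Delta=(\sigma,\tau]$ be the current step. Define the row vector $b$ and the diagonal matrix $G$ by
$$b_k(t)=\int W_{\Delta,k}(dx)\,\Lambda_k^\circ(\sigma,t;x)h_k(t,x),\qquad G_k(s,t)=\int\nu_k(s,dx)\,\Lambda_k^\circ(s,t;x)h_k(t,x).$$
For $t$ interior to $\Delta$,
$$(\mathcal Aa)(t)=e^\gamma\Big[b(t)+\int_\sigma^ta(s)G(s,t)\,ds\Big]q.$$
By Proposition 1, $b_k$ and $G_k$ are tame on $\Delta$ and $\Delta^2$ respectively. Their nodal values are explicit or are sums of tame integrals over the $\tilde O(1)$ leaves of $\mathcal T_\Delta$. We thus obtain nonnegative interpolants $\tilde b$ and $\tilde G$ with negligible relative error. Put
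$$\beta=e^\gamma\tilde bq,\qquad(\mathcal Vf)(t)=e^\gamma\int_\sigma^tf(s)\tilde G(s,t)q\,ds,\qquad a=\sum_{i=0}^p\mathcal V^i\beta.$$
This is a nonnegative polynomial of degree $O(p^2)$, and it is computed exactly.

Let $v=e^\gamma b(\sigma)q$ and $A=e^\gamma G(\sigma,\sigma)q$. Tameness gives, entry by entry,
$$C^{-i-1}\,vA^i\frac{u^i}{i!}\le(\mathcal V^i\beta)(\sigma+u)\le C^{i+1}\,vA^i\frac{u^i}{i!}.$$
The entries of $A$ lie in $[0,2]$. Erasing the loops of a walk on $\{1,\dots,K\}$ leaves a walk of length less than $K$ with the same endpoints. Hence $vA^i\le(2K)^i\sum_{j<K}vA^j$. Put
$$R(t)=\sum_{j<K}vA^j(t-\sigma)^j.$$
Since $u\le1$, we conclude that
$$cR\le a\le CR,\qquad \mathcal V^{p+1}\beta\le\frac{C^p}{p!}\,a. \tag{10}$$
Now $\beta+\mathcal Va=a+\mathcal V^{p+1}\beta$, and the left side equals $\mathcal Aa$ up to a negligible relative error. Therefore
$$a=e^{\pm\gamma/2}\mathcal Aa \tag{11}$$
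in each entry. In particular, $a_l(t)$ vanishes exactly when $(\mathcal Aa)_l(t)$ does.

**Step 5: the samplers.** Fix $l$ and a time $t$ interior to a step $\Delta$. If $a_l(t)=0$, both sides of (5) vanish. Otherwise the target is proportional to $q_{kl}h_k(t,x)m_k^a(t;ds,dx)$. For each $k$, we use three kinds of cells:
$$\langle B,I\rangle=\{s\le\sigma_B,\ x\in I\},\qquad[L,I]=\{s\in L,\ x\in I\},\qquad\{\sigma_\Delta<s<t,\ x\in I\}.$$
In the first kind, $t\in B$ and the pair $(B,I)$ was stored in Step 3. In the second, $L$ precedes $\Delta$, and $I$ is small for a block containing both. In the third, $I$ is a leaf of $\mathcal T_\Delta$.

The mass of a cell is the integral of a tame function against $W_B$, against $U_L$, or against a polynomial weight. It can therefore be computed at cost $\tilde O(1)$ with negligible relative error.

Begin with the $\tilde O(1)$ cells of the first and third kinds in which $B=\Delta$ and $I$ is a leaf of $\mathcal T_\Delta$. Choose one with probability proportional to its computed mass. Then split the chosen cell and choose again in the same way, using these rules.

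- If $I$ is not $B^+$-small, split $\langle B,I\rangle$ by halving $I$.
- If $I$ is $B^+$-small, replace $\langle B,I\rangle$ by $\langle B^+,I\rangle$ when $B$ is a left child. When $B$ has left sibling $L$, split it into $\langle B^+,I\rangle$ and $[L,I]$.
- Split $[L,I]$ according to the children of $L$.

Stop when $B$ is the root, so that $s=0$, or when $s$ is confined to one step. This takes $O(\log N)$ choices.

If $s=0$, the label is either fixed or has a tame density. Otherwise the target has density $a_k(s)f$, with $f$ tame, on an interval for a timed form and on a rectangle for a free form. In each case, replace the tame factor by its interpolant. The normalizing constant is then the integral of a polynomial and is known exactly.

Sample this density by rejection. Propose a free label uniformly, and propose $s$ from the density proportional to $R_k(s)$. The latter is a mixture of $K$ powers and can be sampled by inversion. By (10) and tameness, the acceptance probability is at least $c$.

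The ratios of cell masses telescope. The law of the output is thus within a factor $e^{\pm\gamma/2}$ of the normalized target, and its density is known. Together with (11), this gives (5). For (4), take $t=S$, omit the factor $q_{kl}h_k$, and let $\hat Z$ be the computed total mass. ∎

### Proof of Theorem 1

Apply (4) once and then (5) repeatedly. Each factor $a_k(s)$ produced by one identity is absorbed by the next. Since $\Lambda_k,h_k,q_{kl}\le1$ and the starting times decrease, the probability that the first $i$ visits drawn all start after time zero is at most
$$\frac{\sup_{k,s}a_k(s)}{\hat Z}\,\frac{(e^2KS)^i}{i!}.$$
So the procedure terminates almost surely. Comparison with (1) gives
$$\hat Z\,P(d\omega)=e^{\gamma J+\xi(\omega)}M(d\omega),\qquad|\xi|\le\gamma(J+1). \tag{12}$$
Integrate (12), and use (2) and Jensen's inequality. For $C_0$ large, this gives
$$e^{-\gamma}\le\hat Z/Z\le e^\gamma E[e^{2\gamma J}\mid y]\le e^{\gamma+2C\gamma N\log N}\le e^\varepsilon,$$
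which is part i.

By (12), expression (6) lies in $[e^{-2\gamma(J+1)},1]$. One trial produces an accepted trajectory with subprobability law $e^{-\gamma}M/\hat Z$. An accepted trajectory therefore has law exactly $M/Z$, and a trial succeeds with probability at least $e^{-2}$.

It remains to bound the cost of a trial. We have $P\le e^{2\gamma(J+1)}M/Z$. On $\{J\le1/\gamma\}$ this factor is bounded. On the complement,
$$(1+J)^2e^{2\gamma(J+1)}\le Ce^{J-1/(2\gamma)},$$
and the right side has bounded posterior mean by (2). Hence
$$E_P(1+J)^i\le C\,E[(1+J)^i\mid y],\qquad i=1,2.$$
Generating a proposal thus has expected cost $\tilde O(1+E[J\mid y])$. Exact evaluation of (6) costs $O(N+J)$ and is needed with conditional probability at most $2\gamma(J+1)$. Its expected cost is $O(1)$, by (2) and the choice of $\gamma$. ∎

### Proof of Theorem 2

Translate coordinate $i$ and multiply it by a factor between $\sqrt{\Gamma_i}$ and $C\sqrt{\Gamma_i}$. We may then assume that $\Psi=\prod_i[0,L_i]$, where each $L_i$ is a power of two in $[1,CN]$, and that $\partial_i^2F\ge-1$. Put
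$$f_0(\psi)=\int e^{F}d\omega=e^{\ell(\psi)},\qquad f_1(\psi)=\int(1+J)e^Fd\omega.$$
By Hölder's inequality, $\log f_j+\psi_i^2/2$ is convex in $\psi_i$. By (2) and (7), $|\partial_i\log f_j|\le CN^3$. Writing $\ell^*=\max\ell$, we obtain in particular
$$\int_\Psi f_0\ge cN^{-3d}e^{\ell^*}. \tag{13}$$
Let $\hat\ell$ be the approximation to $\ell$ given by Theorem 1 with $\varepsilon=1/2$.

**The search.** A cell of level $\rho$ is a product of dyadic intervals of lengths $\min(\rho,L_i)$. By convexity in each coordinate, $\ell$ exceeds its largest vertex value by at most $d\rho^2/8$ on such a cell.

Start with $\rho=\max_iL_i$. At each level, compute $\hat\ell$ at the vertices of all current cells, and let $\ell^+$ be the largest value found so far. Discard a cell if
$$\max_{\text{vertices}}\hat\ell+d\rho^2+3<\ell^+-(4d+2)\log N.$$
Subdivide the remaining cells, stopping after level $\rho=1$.

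A cell containing a maximizer of $\ell$ is never discarded. At level $\rho$ we therefore have $\ell^*-d\rho^2-1\le\ell^+\le\ell^*+1$. Every surviving cell then meets the set $\{\ell\ge\ell^*-C(\rho^2+\log N)\}$. By the definition of $\mathcal N$, at most $C\mathcal N\log^{d/2}N$ cells survive. The search costs $\tilde O(N\mathcal N)$.

With the final value of $\ell^+$, put $B_0=N^{-4d-2}e^{\ell^+}$. Then $e^{\gamma+\hat\ell}\le B_0$ throughout every discarded cell.

**The grid.** On $[0,L_i]$, take the integers and the points $2^{-j}$ and $L_i-2^{-j}$ for $1\le j\le\lceil3\log_2N\rceil$. Adjacent gaps have ratio at most two. Let $V$ be the product grid and let $w_v$, $v\in V$, be its multilinear hat functions. They sum to one. Put $c_v=\int w_v$. Convexity in each coordinate, followed by convexity of the exponential, gives
$$e^{F(\psi,\omega)}\le e^d\sum_vw_v(\psi)e^{F(v,\omega)}. \tag{14}$$
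In the other direction,
$$c_vf_j(v)\le C\int w_vf_j,\qquad j=0,1. \tag{15}$$
It suffices to prove (15) in one coordinate and iterate. At an endpoint, the gap is at most $N^{-3}$ and the Lipschitz bound applies. At an interior point, let $\delta$ be half the smaller adjacent gap. Then $c_v\le3\delta$, and $w_v\ge1/2$ on $[v-\delta,v+\delta]$. For $0\le u\le\delta$, convexity gives
$$f_j(v)\le\tfrac12e^{1/8}\{f_j(v+u)+f_j(v-u)\}.$$
Integrating over $u$ proves (15).

Let $V_1$ be the set of grid points in the surviving cells of level one. It has $\tilde O(\mathcal N)$ members. Run the computation of Theorem 1 at each of them.

**One trial.** Put $D=\sum_{v\in V_1}c_ve^{\gamma+\hat\ell(v)}+|\Psi|B_0$.

1. Choose $v\in V_1$ with probability $c_ve^{\gamma+\hat\ell(v)}/D$. With the remaining probability, draw $v\in V$ from the product law $c_v/|\Psi|$. In that case, reject if $v\in V_1$. Otherwise run the computation of Theorem 1 at $v$, and continue with probability $e^{\gamma+\hat\ell(v)}/B_0$.
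2. Make one trial of the trajectory sampler at $v$, and reject if it fails.
3. Draw $\psi$ from $w_v/c_v$. Accept $(\psi,\omega)$ with probability equal to the left side of (14) divided by its right side.

Every $v\in V$ passes stage 1 with probability $c_ve^{\gamma+\hat\ell(v)}/D$. After stage 2, the pair $(v,\omega)$ has subprobability density $c_ve^{F(v,\omega)}/D$. After stage 3, the pair $(\psi,\omega)$ has subprobability density $e^{F(\psi,\omega)-d}/D$. Accepted pairs therefore have exactly the posterior law, and $D\ge e^{-d}\int f_0$.

**The cost of a trial.** By (13), $|\Psi|B_0\le CN^{-2}\int f_0$. Together with (15), this gives $D\le C\int f_0$. A trial thus succeeds with probability at least $c$, and it needs a new computation in stage 1 with probability $O(N^{-2})$. By Theorem 1 and (15), the expected cost of stage 2 is
$$\tilde O\Big(\sum_vc_vf_1(v)/D\Big)=\tilde O(1+E[J\mid y]).$$

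For stage 3, repeat Step 1 of the proof of Proposition 2 once, with the shape coordinates as additional interpolation variables. Use $\tilde O(1)$ boxes of side at most $1/(4\kappa)$ for these coordinates, and treat the coefficient of $\theta_k$ in $\log\Lambda_k$ separately. The functions interpolated still have modulus $O(N\log N)$ on the relevant polydiscs.

At an initial cost of $\tilde O(N)$, we can then evaluate $F(\psi,\omega)$ within $\gamma(J+1)$, for any $\psi$, at cost $\tilde O(1+J)$. At most $2^d$ terms in (14) are nonzero. These approximations settle the acceptance decision except with probability $O(\gamma(J+1))$, in which case we evaluate it exactly. As before, exact evaluations add $O(1)$ to the expected cost. ∎

### Proof of Theorem 3

In this proof, constants may depend on the model and on $\psi^*$. For a bounded measurable function $\phi$ of the events in a finite window $[0,T]$, let $H_\phi(\psi)$ be its stationary expectation.

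**Analyticity.** In stationarity, the probabilities of the forms are rational functions of the rates. Given form $k$, the age is exponential with rate $\theta_k$. The joint density of the initial state, the trajectory and the events in the window is thus holomorphic in $\psi$ near each point of $\Psi$. Locally in $\psi$, it is bounded by $C^{1+J+n}e^{-c\cdot\mathrm{age}}$. This bound is integrable over ordered jump and event times, so $H_\phi$ is real analytic near $\Psi$.

**Choice of statistics.** Let $d'$ be the largest dimension of the span of the gradients $\nabla H_\phi(\psi)$, over interior points $\psi$. Choose $d'$ functions whose gradients are independent at some point. Near that point, their gradients span all the others. Every $H_\phi$ is then constant on a local level manifold of dimension $d-d'$. The identifiability assumption forces $d'=d$.

We obtain an analytic map $H=(H_{\phi_1},\dots,H_{\phi_d})$, based on one common window, whose Jacobian determinant is not identically zero. Its critical set is null. Its critical values form a null set by Sard's theorem. Since $H$ is a local diffeomorphism off the critical set, $H(\psi^*)$ is a regular value for almost every $\psi^*$.

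For such a $\psi^*$, the set $\mathcal F=\{\psi\in\Psi:H(\psi)=H(\psi^*)\}$ is compact and discrete, hence finite. The inverse function theorem and compactness give
$$|H(\psi)-H(\psi^*)|\ge c\,\mathrm{dist}(\psi,\mathcal F),\qquad\psi\in\Psi. \tag{16}$$

**Concentration.** Take as hidden state the form together with its age or its level. From any state, the process can enter form 1 during $(T/2,T)$ and stay there until $T$. The density of the entry time is bounded below, uniformly in $\psi$. So the trajectories and events of consecutive windows form a Markov chain with a two-step Doeblin minorization that is uniform on $\Psi$.

For such a chain, the average of a bounded function over $j$ steps differs from its stationary mean by more than $u$ with probability at most $Ce^{-cju^2}$ (Glynn and Ormoneit, 2002). The average $\hat H$ of $(\phi_1,\dots,\phi_d)$ over the windows therefore satisfies
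$$P_\psi(|\hat H-H(\psi)|>u)\le Ce^{-cSu^2}.$$
Let $\mathcal E=\{|\hat H-H(\psi^*)|^2\le(\log S)/S\}$. Then $P_{\psi^*}(\mathcal E)\to1$. By (16),
$$E_{\psi^*}\big[1_{\mathcal E}\,Z(\psi)/Z(\psi^*)\big]=P_\psi(\mathcal E)\le S^C\exp\{-cS\,\mathrm{dist}(\psi,\mathcal F)^2\}.$$

**The covering number.** Apply Markov's inequality and a union bound on a grid of mesh $S^{-3}$. With probability tending to one we also have $N\le3S$, so that $\ell$ is $CS^3$-Lipschitz. It follows that, with probability tending to one,
$$\ell(\psi)\le\ell(\psi^*)+C\log S-cS\,\mathrm{dist}(\psi,\mathcal F)^2\qquad\text{for all }\psi\in\Psi.$$
The set $\{\ell\ge\max\ell-\rho^2\}$ then lies within $\|\cdot\|$-distance $C(\rho+\sqrt{\log S})$ of the finite set $\mathcal F$. Hence $\mathcal N\le C\log^{d/2}S$. The bound on the cost follows from Theorem 2 and (2). ∎

### Proof of Theorem 4

We encode edges by bump functions, a device used for neural networks by Froese et al. (2025). We may assume that the graph has an edge. Give $\psi$ the uniform prior on $[0,1]^d$. For each pair $i<j$ and each ordered edge $(u,v)$, create a time window $b$ of length $W=m^7$, and put
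$$D_b(\psi)=(3m)^{-2}-(\psi_i-u/m)^2-(\psi_j-v/m)^2.$$
There are $w\le m^4$ windows. Place them consecutively, so that $S=wW$.

Let $D(t;\psi)$ equal $D_b(\psi)$ on window $b$ and zero outside $[0,S]$. Let $\bar D$ be its convolution in $t$ with the standard normal density. Take
$$g_1=\tfrac12,\qquad g_2=\tfrac12+\bar D/10,\qquad q_{12}=q_{21}=1/S,$$
with no self-jumps, $h_k\equiv1$ and $\pi_0$ uniform. The labels play no role. Put one event at each half-integer.

We have $g_2\in[0.3,0.6]$. Each $D_b$ involves only two coordinates, so $\bar D$ is bounded by an absolute constant on unit polydiscs around real points of $[0,S]\times[0,1]^d$. By Schwarz's lemma, Assumption B holds with an absolute $\kappa$.

Put $\chi(g)=\log g-g$, which is increasing on $(0,1)$. Consider an interval inside window $b$ on which the form does not change. Its log-likelihood is its length times $\chi(1/2)$ or $\chi(1/2+D_b/10)$, up to an error $O(1)$. A trajectory has at most $J+w$ such maximal intervals. We claim that
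$$\ell(\psi)=S\chi(\tfrac12)+W\Phi(\psi)+O(w\log S),\qquad\Phi=\sum_b\big[\chi(\tfrac12+D_b/10)-\chi(\tfrac12)\big]_+.$$
The upper bound holds because $J$ is Poisson with mean one under the prior. For the lower bound, use the better form in each window and place the jumps within unit distance of the window boundaries. Such trajectories have prior probability at least $cS^{-w}$.

For each pair $i<j$, at most one term of $\Phi$ is positive. Its largest possible value is
$$\delta=\chi\big(\tfrac12+\tfrac1{90m^2}\big)-\chi(\tfrac12)\ge c/m^2.$$
If the integer vector nearest to $m\psi$ does not list a clique, some pair contributes nothing, and $\Phi\le(\binom d2-1)\delta$. If a clique exists, then $\Phi\ge(\binom d2-\frac12)\delta$ on a cube of side $c/(dm)$. The posterior odds of failure are therefore at most
$$\exp\{-W\delta/2+O(m^4\log m)\}.$$
This tends to zero because $W\delta\ge cm^5$. All constants in this proof are absolute. ∎

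### Proof of Proposition 3

Take $S=2n$, levels $1$ and $1/2$, rates $q_{12}=q_{21}=1/S$ and a uniform $\pi_0$. Put events at the half-integers in $(0,n)$. Let $\ell_0$ be the log-likelihood of the trajectory that has level $1$ before time $n$ and level $1/2$ afterwards.

A trajectory that differs from this one for a total time $u$ has log-likelihood at most $\ell_0-cu+C(J+1)$. Moving the single jump by less than one shows that $Z\ge ce^{\ell_0}/S$. Under the prior, $J$ is Poisson with mean one. Hence, for $C'$ large, the posterior probability of a jump within $C'\log S$ of time $n$ tends to one.

Both samplers choose the new jump times from the old jump times and the virtual jumps. Virtual jumps occur at rate $1/S$. Starting from a constant trajectory, the probability of having a jump in this neighbourhood after $j$ updates is thus at most $2C'j(\log S)/S$. This is below $1/4$ when $j\le cn/\log n$, for $c$ small enough. ∎
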